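\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remrk}{Remark}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\MM{\mathsf{MMSE}}
\newcommand\tr{\operatorname{tr}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Cooperative Network Navigation: The Attainable Limit for Networks of Any Size and Duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of network navigation is usually assessed by inverting an equivalent Fisher information matrix (EFIM) formed from information averaged over trajectories. This gives a lower bound that in general cannot be attained. In this paper, we determine the attainable limit for locally observable networks with stable Gauss--Markov dynamics and nonlinear measurements in Gaussian noise. The minimum mean squared error matrix equals the expected inverse of the EFIM along the true trajectory, up to a relative error that vanishes with the noise level. This error is uniform in the number of agents, the time horizon, and the topology of bounded degree. For navigation by odometry and ranging in $d$ dimensions, the result holds for all schedules whose links last at least $\tau$ instants if and only if $\tau\ge d+3$.
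\end{abstract}

\section{Introduction}

Teams of robots, vehicles, and first responders often have to track their positions where satellite signals are unavailable. In network navigation they combine measurements of their own motion (temporal cooperation) with measurements between nodes (spatial cooperation). To design such a network, one needs to know what accuracy can be reached.

Shen, Mazuelas, and Win \cite[Theorem 1]{SMW} bounded the mean squared error (MSE) of the positional states from below by the inverse of an equivalent Fisher information matrix (EFIM). They split this matrix into a mobility term, a temporal term, and a spatial term. Such matrices have since been used to study information coupling, scheduling, and error scaling in large networks \cite{WSD,MSW,WSCW,XWSW}. These studies analyze the lower bound rather than the minimum MSE (MMSE).

For a fixed number of parameters, the gap between the two is understood. The Bayesian Cram\'er--Rao bound \cite{VT} is the inverse of the expected information, whereas the small-noise MMSE of a regular model is the expected inverse. Weighting and conditioning tighten the bound \cite{BMZ,BFOC}, and the bounds of Ben-Haim and Eldar \cite{BE} and of Aharon and Tabrikian \cite{AT} have the correct limit. Picard \cite{Pic} proved small-noise efficiency of the extended Kalman filter. All these limits fix the dimension before the noise tends to zero.

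In a network, however, hardware sets the noise level and the number of unknowns is arbitrarily large. A positive fraction of the links then has nearly degenerate geometry, the posterior can be multimodal, and linearization biases accumulate. High-dimensional Laplace approximations \cite{KS} restrict an effective dimension, and the dimension-free estimates of \cite{CLT} are verified for strongly log-concave laws. Error scaling laws for an optimal estimator are known for linear relative measurements \cite{BH}. We know of no earlier sharp characterization of the MMSE of nonlinear network navigation that is uniform in size and duration.

This paper gives one. Its contributions are the following.
\begin{itemize}
\item We embed the EFIM of \cite{SMW} in a family of lower bounds with the same additive structure.
\item We prove that one member of the family is attained up to a factor $1+o(1)$ as the noise vanishes, uniformly over networks and horizons, and we identify its value.
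\item For odometry and ranging, we find the exact link duration needed for this result. We also show that the bound of \cite{SMW} can be too small by an arbitrarily large factor.
\end{itemize}

Section \ref{sec:model} sets up the models, Section \ref{sec:main} states the general results, and Section \ref{sec:range} treats ranging. The longer proofs are in the appendices.

\subsubsection*{Notation}
The transpose is $(\cdot)^\dagger$, the semidefinite order is $\preceq$, and $|\cdot|$ is the Euclidean or operator norm. We write $\|X\|_q=(\E|X|^q)^{1/q}$, and $\varsigma(X)$ is the least singular value of $X$. A set used as a subscript selects a subvector or a diagonal block.

\section{Problem Formulation}\label{sec:model}

This section describes the network, two statistical models, and the information matrices to be compared.

\subsection{Network Setting}

There are $N_{\rm a}$ agents, any number of anchors with known states, and $T$ time instants. As in \cite{SMW}, the vector $\theta$ collects the agents' positional states $x_k^{(n)}$, the intra-node measurement parameters $\eta_k^{(n)}$, and the inter-node measurement parameters $\kappa_{kj}^{(n)}$. We call each of these vectors a \emph{site}, and its sequence over time a \emph{chain}. Let $x_{kj}=x_k-x_j$.

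Measurements $z_e$ are indexed by triples $e=(k,j,n)$ from a deterministic schedule. Each depends on $\theta$ through an argument $r_e$. This argument is an affine function of $(x_k^{(n-1)},x_k^{(n)},\eta_k^{(n)})$ if $j=k$, and of $(x_{kj}^{(n)},\kappa_{kj}^{(n)})$ otherwise. Stacking the arguments gives $r=A\theta+r^0$. The quantity of interest is
\[
\MM=\E\{\operatorname{Cov}(\theta\,|\,z)\}.
\]
Its block for time $T$ is the optimal filtering error, and the earlier blocks are the optimal smoothing errors.

\subsection{Bayesian and Gaussian Models}

\subsubsection{General Bayesian model}
In the model of \cite{SMW}, the density $f(z,\theta)$ is a product of three kinds of factors: a Markov density for each $x_k$, a function of $(x_k,\eta_k,z_{kk})$ for each agent, and a function of $(x_{kj},\kappa_{kj},z_{kj})$ for each ordered pair. We assume the usual regularity: $f$ is positive and twice continuously differentiable in $\theta$, $\nabla_\theta^2f$ is integrable, and $\theta$ and $\nabla_\theta\ln f$ have finite second moments. The information along the trajectory is
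\[
J(\theta)=\E\{-\nabla_\theta^2\ln f(z,\theta)\,|\,\theta\}.
\]

\subsubsection{Gaussian model}
Here $\theta\sim\mathcal N(\mu,Q^{-1})$ has independent Markov chains, and
\begin{equation}\label{eq:model}
z_e=h_e(r_e)+\sigma w_e,\qquad J(\theta)=Q+\sigma^{-2}A^\dagger H^\dagger R^{-1}HA .
\end{equation}
The matrix $H=H(r)$ is block diagonal, with the Jacobians $H_e(r_e)$ of the $h_e$ as blocks. The noise $w\sim\mathcal N(0,R)$ is independent of $\theta$ and independent between different pairs $(k,j)$. It may be correlated in time, which allows for additive sensor drifts of order $\sigma$.

Fix constants $M\ge2$, $p>2$, and $\beta>1$. Let $\nu$ be the reference law under which the scalar coordinates of $\theta-\mu$ are independent with density proportional to $(1+|\cdot|)^{-\beta}$, while $w$ keeps its law and stays independent of $\theta$. We impose three conditions.
\begin{itemize}
\item \emph{(A1) Stability.} $M^{-1}I\preceq Q\preceq MI$ and $I\preceq R\preceq MI$.
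\item \emph{(A2) Bounded degree and regularity.} Sites and measurements have dimension at most $M$, and each site enters at most $M$ measurements. Each $h_e$ is $1$-Lipschitz, and $H_e$ is defined everywhere with $|H_e|\le1$. There are functions $\ell_e$ with $\E_\nu\ell_e(r_e)\le M$ such that, for all $u$ and $a\ne0$,
\[
|H_e(u+a)-H_e(u)|\le\ell_e(u)|a|,\qquad |h_e(u+a)-h_e(u)-H_e(u)a|\le\ell_e(u)|a|^2 .
\]
\item \emph{(A3) Local observability.} The measurements are covered by sets $c$, called \emph{cells}. A cell has at most $M$ members, and a measurement lies in at most $M$ cells. Let $A_c$ consist of the rows of $A$ for $c$, and let $\gamma_c(\theta)\ge1$ be the least number such that $|u|\le\gamma_c|H_cu|$ on the range of $A_c$. For some estimator $\hat r_c(z_c)$,
\[
\E_\nu\gamma_c^p\le M,\qquad \E_\nu|\hat r_c-r_c|^p\le M\sigma^p .
\]
\end{itemize}

The bounds on $Q$ hold for uniformly stable Gauss--Markov deviations, with nondegenerate innovations, from arbitrary nominal trajectories. They also hold for random walks if $M$ may depend on $T$. Condition (A3) asks only that a few measurements determine their own arguments, such as relative positions and displacements. It requires neither anchors nor connectivity.

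\subsection{Equivalent Fisher Information}

For a positive definite matrix $J$ indexed by $\theta$, the EFIM for $x$ is the Schur complement $J_{\rm e}=([J^{-1}]_x)^{-1}$. Its quadratic form is obtained by minimizing that of $J$ over the $\eta$ and $\kappa$ coordinates. Theorem 1 of \cite{SMW} decomposes the EFIM of $\bar J=\E J(\theta)$, for which $\MM\succeq\bar J^{-1}$.

\section{Attainable Limit for Network Navigation}\label{sec:main}

We begin with a family of lower bounds, and then show that one of them is asymptotically exact.

\subsection{Lower Bounds for Bayesian Model}

For $s>0$ let $y=r+sg$, where $g$ is standard Gaussian and independent of $(\theta,z)$. Define
\[
J_s(y)=\E\{J(\theta)\,|\,y\}+s^{-2}A^\dagger A,\qquad J_\infty=\bar J .
\]

\begin{thm}\label{thm:lower}
In both models, $\MM\succeq\E\{J_s(y)^{-1}\}$ for every $s\in(0,\infty]$. The EFIM of $J_s(y)$, and in the Gaussian model also that of $J(\theta)$, has the form
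\[
J_{\rm e}^{\rm m}+J_{\rm e}^{\rm t}+J_{\rm e}^{\rm s}.
\]
The mobility term $J_{\rm e}^{\rm m}$ is block tridiagonal in time. Neither it nor the temporal term $J_{\rm e}^{\rm t}$ couples different agents. The spatial term $J_{\rm e}^{\rm s}$ is a sum over pairs of quadratic forms in $x_{kj}$.
\end{thm}

\begin{IEEEproof}
Let $\psi=\nabla_\theta\ln f(z,\theta,y)$, omitting $y$ if $s=\infty$. Then $\E\{\psi\psi^\dagger|y\}=J_s(y)$. In the general model this holds because $\nabla^2_\theta f(z,\theta,y)$ integrates to zero in $\theta$. In the Gaussian model,
\[
\psi=\big[-Q(\theta-\mu)+s^{-1}A^\dagger g\big]+\sigma^{-1}A^\dagger H^\dagger R^{-1}w .
\]
The bracket has covariance $Q+s^{-2}A^\dagger A$ and is uncorrelated with $y$, hence independent of it. This gives the same identity.

Take a vector $a$, a bounded function $v(y)$, an event $\mathcal E$ determined by $z$, and an estimator $\hat\theta$ with finite MSE. Integration by parts gives
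\[
\E\{\one_{\mathcal E}\,a^\dagger(\hat\theta-\theta)\,v^\dagger\psi\}=\E\{\one_{\mathcal E}\,a^\dagger v\}.
\]
Therefore
\begin{equation}\label{eq:var}
\E\{\one_{\mathcal E}\,(a^\dagger(\hat\theta-\theta))^2\}\ge2\,\E\{\one_{\mathcal E}\,a^\dagger v\}-\E\{v^\dagger J_s(y)v\}.
\end{equation}
With $\mathcal E$ the sure event, this forces $J_s$ to be invertible almost surely. Truncations of $v=J_s^{-1}a$ then give the bound.

Each matrix in the statement is a sum of a mobility form, a form in $(x_k,\eta_k)$ for each agent, and a form in $(x_{kj},\kappa_{kj})$ for each pair. Every $\eta_k$ and $\kappa_{kj}$ occurs in only one summand, so the minimization can be done term by term.
\end{IEEEproof}

\begin{remrk}
The case $s=\infty$ is the bound of \cite{SMW}. Giving the estimator side information is a standard device. This particular $y$ preserves the additive structure. When $\sigma\ll s\ll1$, it also reveals the local geometry while adding little information.
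\end{remrk}

\subsection{Exact Limit for Gaussian Model}

The next theorem is our main result.

\begin{thm}\label{thm:main}
There are $C,\delta,\sigma_0>0$, depending only on $(M,p,\beta)$, such that every Gaussian model satisfying (A1)--(A3) with $\sigma\le\sigma_0$ obeys
\begin{equation}\label{eq:main}
(1-C\sigma^\delta)\,\E\{J(\theta)^{-1}\}\preceq\E\{J_{\sqrt\sigma}(y)^{-1}\}\preceq\MM\preceq\Big(1+\frac{C}{\ln^\delta(1/\sigma)}\Big)\E\{J(\theta)^{-1}\}.
\end{equation}
In particular, the MMSE matrix of the positional states lies within these factors of
\[
\E\Big\{\big[J_{\rm e}^{\rm m}+J_{\rm e}^{\rm t}(\theta)+J_{\rm e}^{\rm s}(\theta)\big]^{-1}\Big\}.
\]
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\begin{remrk}
The three kinds of information still add, but they must be added and inverted along each trajectory before averaging. The constants do not depend on $N_{\rm a}$, $T$, the schedule, or the anchors. Since \eqref{eq:main} is a matrix inequality, it applies with the same relative error to every linear functional, such as one position, the offset between two distant agents, or the centroid.
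\end{remrk}

\begin{cor}\label{cor:order}
Let $J_0=Q+\sigma^{-2}A^\dagger A$. Under the conditions of Theorem \ref{thm:main},
\[
J_0^{-1}\preceq\bar J^{-1}\preceq\MM\preceq CJ_0^{-1}.
\]
\end{cor}

\begin{IEEEproof}
We have $J(\theta)\preceq J_0$, and \eqref{eq:flow} below gives $\E\{J(\theta)^{-1}\}\preceq CJ_0^{-1}$.
\end{IEEEproof}

\subsection{Discussion}

Within this class, Corollary \ref{cor:order} turns any scaling law in $N_{\rm a}$ and $T$ for the bound of \cite{SMW} into a scaling law for the MMSE. The constant given by that bound can still be far off, as Proposition \ref{pro:gap} will show.

The estimator behind Theorem \ref{thm:main} linearizes the measurements at local estimates and then runs a linear iteration. After each multiplication by an estimated Jacobian it removes the mean of the error, so that small biases cannot add up coherently across the network. The estimator is centralized, and its corrections must be computed offline from the model. We do not claim that the logarithmic rate in \eqref{eq:main} is optimal.

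\section{Geometrical Conditions for Range-Based Navigation}\label{sec:range}

We now take the measurements of \cite[Section IV]{SMW}, in any dimension $d\ge2$, and determine when the limit holds.

\subsection{Link Duration}

In a \emph{range network}, $\theta=x$ consists of positions in $\mathbb R^d$. Every agent measures its displacement $x_k^{(n)}-x_k^{(n-1)}$ for all $n\ge2$, and scheduled pairs measure $|x_{kj}^{(n)}|$, with noise as in \eqref{eq:model}. Let $\mathcal R(M,\tau)$ be the class of range networks that satisfy (A1) and the following conditions:
\begin{itemize}
\item each agent takes part in at most $M$ ranges per instant;
\item $|\E x_{kj}^{(n)}|\le M$ whenever $(k,j,n)$ is scheduled;
\item each range belongs to a run of at least $\tau$ consecutive instants at which the same pair is measured.
\end{itemize}

\begin{thm}\label{thm:range}
If $\tau\ge d+3$, then \eqref{eq:main} holds throughout $\mathcal R(M,\tau)$, with $C,\delta,\sigma_0$ depending only on $M$ and $d$. If $\tau\le d+2$, the class contains a fixed network with
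\[
\liminf_{\sigma\to0}\frac{\tr\MM}{\E\tr J(\theta)^{-1}}>1 .
\]
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app:range}.
\end{IEEEproof}

\begin{remrk}
The threshold is five instants in the plane and six in space, although $d+1$ noiseless ranges almost surely identify the relative position. The cause is the familiar flip ambiguity \cite{CN}. With probability of order $\sigma^{\tau-d}$, the $\tau$ relative positions lie within $\sigma$ of a hyperplane, and a mirror image fits the data about equally well. The resulting MSE is negligible against $\sigma^2$ only when $\tau-d>2$.
\end{remrk}

\subsection{Gap and Scope of the Limit}

\begin{pro}\label{pro:gap}
For every $L$ there is a planar network, belonging to $\mathcal R(M,5)$ for some $M$, in which the MMSE of a position exceeds $L$ times the bound of \cite{SMW} for all small $\sigma$.
\end{pro}

\begin{IEEEproof}
Take one agent, one anchor at the origin, $T=5$, and $R=I$. Let the positions be centered with $\E\{x^{(n)}x^{(m)\dagger}\}=\varrho^{|n-m|}I$, where $0<\varrho<1$, and let $\phi_n$ be their bearings. Isotropy gives $\bar J\succeq I/(2\sigma^2)$, so the bound for $x^{(1)}$ has trace at most $4\sigma^2$.

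Let $u$ translate all five positions by a unit vector orthogonal to $x^{(1)}$. Then
\[
\tr[J(\theta)^{-1}]_{x^{(1)}}\ge\frac1{u^\dagger J(\theta)u}\ge\frac{\sigma^2}{\sum_n\sin^2(\phi_n-\phi_1)+5\sigma^2|Q|}.
\]
The expectation of the sum tends to zero as $\varrho\to1$. Jensen's inequality and Theorem \ref{thm:range} finish the proof.
\end{IEEEproof}

One might hope that \eqref{eq:main} holds for all range networks with long enough links. The next proposition rules this out. We use the two-point bound: for an involution $\varphi$ that preserves Lebesgue measure, and an event $\mathcal E$ determined by $z$,
\begin{equation}\label{eq:two}
\E\{\one_{\mathcal E}|\hat x-x|^2\}\ge\frac14\int\!\!\int_{\mathcal E}|x-\varphi(x)|^2\min\{f(z,x),f(z,\varphi(x))\}\,dz\,dx .
\end{equation}
It follows by averaging the losses at $x$ and $\varphi(x)$.

\begin{pro}
Fix $\sigma>0$ and $\tau=d+3$. No constant $C$ gives $\MM\preceq C\,\E\{J(\theta)^{-1}\}$ if either (i) the degree bound is dropped, or (ii) random-walk mobility and links of unbounded length are allowed.
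\end{pro}

\begin{IEEEproof}
Take one agent and $R=I$. Let $a_1,\dots,a_d$ affinely span a hyperplane through the origin, and let $\varphi$ be the reflection in it.

(i) Let the $T=d+3$ positions be independent standard Gaussian vectors, and put $L$ anchors at each $a_j$. Reflecting the trajectory changes no range, so \eqref{eq:two} gives a positive lower bound independent of $L$. On the other hand, $J(\theta)^{-1}\preceq I$, and $J(\theta)^{-1}\to0$ almost surely as $L\to\infty$.

(ii) Let the agent follow a standard Gaussian random walk and range to anchors at $\sqrt T a_j$ during the last $d+3$ instants. The block $[J(\theta)^{-1}]_{x^{(T)}}$ is at most $TI$. It is also at most the inverse of the ranging information at time $T$, which exists almost surely and has a law independent of $T$. Its expectation is therefore $o(T)$.

Now reveal the last $d+2$ displacements. Given the odometry, $\xi=x^{(T-d-2)}/\sqrt T$ is Gaussian. Its mean is bounded in probability, and its covariance tends to $\sigma^2(1+\sigma^2)^{-1}I$. Reflecting $\xi$ changes each range by at most twice the total length of the revealed displacements. Applied conditionally to $\xi$, \eqref{eq:two} thus gives a lower bound that stays positive as $T\to\infty$. Hence the MMSE of $x^{(T)}$ is of order $T$.
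\end{IEEEproof}

\section{Conclusion}

For stable, locally observable Gaussian networks, we identified the small-noise MMSE with the expected inverse of the trajectory EFIM, uniformly in size and duration. This limit keeps the decomposition into mobility, temporal, and spatial information. For ranging it is guaranteed exactly when links last at least $d+3$ instants, and it can fail when degrees or link lengths are unbounded. The optimal uniform rate of convergence remains open.

\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Below, $C$ and $\delta$ are positive constants that depend only on $(M,p,\beta)$ and may change from line to line. We may assume $p\le3$. Local resampling and centered expansions are ideas from stochastic homogenization \cite{GO,Bou}. The weak cells in Lemma \ref{lem:reg} are modeled on Beck's dangerous events \cite{Beck}, and Lemma \ref{lem:local} is a version of Le Cam's one-step estimator.

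\subsection{Normalization and Local Changes}

With $J_0$ as in Corollary \ref{cor:order}, set
\[
t=J_0^{1/2}(\theta-\mu),\quad B=\sigma^{-1}AJ_0^{-1/2},\quad P=J_0^{-1/2}QJ_0^{-1/2},\quad K=P+B^\dagger H^\dagger R^{-1}HB .
\]
Then $P+B^\dagger B=I$, $0\prec K\preceq I$, and $J(\theta)=J_0^{1/2}KJ_0^{1/2}$. Fix a deterministic unit vector $b$ and let
\[
V=\E\{b^\dagger K^{-1}b\}\ge1 .
\]
It suffices to prove \eqref{eq:main} for the functional $b^\dagger t$ with additive errors that are uniform in $b$.

Let $S_c$ be the pseudoinverse of $H_c$ restricted to the range of $A_c$, so $|S_c|\le\gamma_c$. Assign to each $e$ a cell $c(e)\ni e$, and put $(Su)_e=(S_{c(e)}u_{c(e)})_e$. Almost surely,
\begin{equation}\label{eq:S}
SHB=B,\qquad |S^\dagger u|^2\le M\sum_c\gamma_c^2|u_c|^2 .
\end{equation}
Applying Cauchy--Schwarz to $u^\dagger u'=u^\dagger Pu'+(S^\dagger Bu)^\dagger HBu'$ and optimizing over $u'$ gives
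\begin{equation}\label{eq:flow}
u^\dagger K^{-1}u\le u^\dagger Pu+C\sum_c\gamma_c^2|(Bu)_c|^2 .
\end{equation}
The prior law of the sites of a cell has density at most $C$ with respect to $\nu$. So the moment bounds in (A2) and (A3) hold under the prior, with $C$ in place of $M$. Taking $u=b$ shows that $V\le C$.

For $0<\lambda\le1/4$ define
\[
U=(1-\lambda)(I-K),\qquad K_\lambda=I-U,\qquad v=K_\lambda^{-1}b,\qquad v_m=\sum_{j=0}^{m-1}U^jb .
\]
Since $K\preceq K_\lambda$ and $\lambda I\preceq K_\lambda\preceq I$,
\begin{equation}\label{eq:energy}
\max\{\lambda|v|^2,\ v^\dagger Kv\}\le b^\dagger v\le b^\dagger K^{-1}b .
\end{equation}
For a set $F$ of measurements put
\[
Y_F(u)^2=|(Bu)_F|^2+|(R^{-1}HBu)_F|^2,\qquad \Phi_F^2=\sum_{j\ge0}(1-\lambda)^{-j}\,Y_F(U^jb)^2 .
\]
From $|U|\le1-\lambda$ and Cauchy--Schwarz,
\begin{equation}\label{eq:Phi}
\sum_e\Phi_e^2\le\frac2\lambda,\qquad \sum_{j\ge m}Y_F(U^jb)\le\lambda^{-1/2}(1-\lambda)^{m/2}\,\Phi_F .
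\end{equation}
In particular, $Y_F(v)^2\le\Phi_F^2/\lambda$.

Let primes denote quantities built from another block-diagonal matrix $H'$ with $|H'|\le1$. We have
\[
K'-K=B^\dagger\big[(H'-H)^\dagger R^{-1}H+H'^\dagger R^{-1}(H'-H)\big]B,
\]
and hence
\begin{equation}\label{eq:diff}
|(K'-K)u|^2\le2\sum_e|H'_e-H_e|^2\,Y_e(u)^2 .
\end{equation}
Suppose that $H'=H$ outside $F$. Then $|(K'-K)u|\le3Y_F(u)$, and we claim that
\begin{equation}\label{eq:change}
|(Bv')_F|\le4\lambda^{-1}Y_F(v),\qquad \Phi'_F\le10\lambda^{-1}\Phi_F .
\end{equation}
The first bound follows from $v'-v=(K'_\lambda)^{-1}(K_\lambda-K'_\lambda)v$. For the second, note that $Y'_F(u')\le3Y_F(u)+\sqrt2|u'-u|$. Telescoping $U'^j-U^j$ therefore gives
\[
Y'_F(U'^jb)\le5\sum_{i\le j}(1-\lambda)^{j-i}\,Y_F(U^ib).
\]
Multiply by $(1-\lambda)^{-j/2}$ and apply Young's convolution inequality.

\subsection{Removal of the Regularization}

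The vector $v$ depends on the whole network. The next two lemmas show that it cannot concentrate on poorly observable cells.

\begin{lem}\label{lem:weight}
For each cell $c$, let $N_c$ be a set of at most $n_0$ sites containing the sites of $c$. Suppose that each site lies in at most $n_0$ of these sets, and let $\omega_c\ge0$ be a function of $\theta_{N_c}$. Then, with constants that may also depend on $n_0$,
\[
\sum_c\E\{\omega_c\Phi_c^2\}\le C\lambda^{-3}\max_c\sup_\Gamma\E_\Gamma\,\omega_c\le C\lambda^{-3}\max_c\E_\nu\,\omega_c .
\]
Here $\Gamma$ ranges over Gaussian laws of $\theta_{N_c}$ with mean within $C$ of $\mu_{N_c}$ and covariance between $M^{-1}I$ and $2MI$.
\end{lem}

\begin{IEEEproof}
Fix $c$. Let $N^l$ consist of the sites within $l$ time steps of $N_c$ along their own chains. Its boundary $\partial^l=N^{l+1}\setminus N^l$ has at most $2n_0$ sites. For a constant $b_0$ to be chosen, let $l_c$ be the first $l\ge0$ with $|(\theta-\mu)_{\partial^l}|\le b_0$. It exists because the boundary is eventually empty.

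Let $\mathcal F_l$ be generated by the sites outside $N^l$. Given $\mathcal F_l$, we have $(\theta-\mu)_{N^l}=a+Z$, where $Z$ is centered Gaussian with precision $Q_{N^l}$. By the Markov property, $|a|\le M^2|(\theta-\mu)_{\partial^l}|$. On $\{l_c=l\}$ we have $|a|\le M^2b_0$ and $|a+Z|^2\ge lb_0^2$. Thus
\[
\one_{\{l_c=l\}}\le\one_{\{|a|\le M^2b_0\}}\exp\Big(\frac{|Z|^2-lb_0^2/2+M^4b_0^2}{4M}\Big).
\]
Multiplying the density of $Z$ by $\exp(|Z|^2/4M)$ gives at most $2^{\dim Z/2}$ times a Gaussian density with covariance between $M^{-1}I$ and $2MI$. Since $\dim Z\le Mn_0(2l+1)$, a large enough $b_0$ yields
\[
\E\{\omega_c\one_{\{l_c=l\}}\,|\,\mathcal F_l\}\le C2^{-l}\sup_\Gamma\E_\Gamma\,\omega_c .
\]

Let $F^l\supseteq c$ be the set of measurements that involve $N^l$. Apply \eqref{eq:change} to two configurations that agree outside $N^l$, and average over one of them. This gives the pointwise bound
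\[
\Phi_c^2\le100\lambda^{-2}\,\E\{\Phi_{F^l}^2|\mathcal F_l\}.
\]
A measurement lies in $F^l$ for at most $C(l+1)$ cells. Summing over $c$ and $l$ and using \eqref{eq:Phi} proves the first inequality. The second holds because each $\Gamma$ has density at most $C$ with respect to $\nu$.
\end{IEEEproof}

\begin{lem}\label{lem:reg}
We have
\[
\lambda^2\sum_c\E\{\gamma_c^2|(Bv)_c|^2\}\le C\lambda^\delta,\qquad V-\E\{b^\dagger v\}\le C\lambda^\delta .
\]
\end{lem}

\begin{IEEEproof}
By \eqref{eq:energy}, the events $\{\gamma_c\le\lambda^{-1/4}\}$ contribute at most $C\lambda^{1/2}$ to the first expression. It remains to treat the weights $\omega_c=\gamma_c^2\one_{\{\gamma_c>\lambda^{-1/4}\}}$.

Let $a=(p-2)/8$. Call two cells adjacent if they share a site; a cell has fewer than $C_1=C_1(M)$ neighbors. Call a cell $c$ \emph{weak} if the $\nu$-average of $\gamma_c^2$ over some subset of its sites, with the other sites held fixed, exceeds $\lambda^{-a}$. By Markov's inequality, this has $\nu$-probability at most $C\lambda^a$. Let $\mathcal K_c$ consist of $c$ and the weak cells joined to it by paths of weak cells.

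For an integer $m_0$, let $N_c$ consist of the sites of the cells within distance $m_0$ of $c$, together with their neighbors in time. Let $\mathcal X_c$ be the event that $\mathcal K_c$ has more than $m_0$ cells or that $|(\theta-\mu)_{N_c}|>\ln(1/\lambda)$. This event is determined by $\theta_{N_c}$.

\emph{Contribution of $\mathcal X_c$.} The first alternative requires at least $m_0/C_1$ pairwise nonadjacent weak cells within distance $m_0$ of $c$. These cells are independent under $\nu$. The second alternative has Gaussian probability smaller than every power of $\lambda$. Hence
\[
\Gamma(\mathcal X_c)\le C(m_0)\lambda^{am_0/C_1}
\]
for the laws $\Gamma$ of Lemma \ref{lem:weight}. By H\"older's inequality we can fix $m_0=m_0(M,p)$ so that $\E_\Gamma\{\gamma_c^2\one_{\mathcal X_c}\}\le C\lambda^3$. By Lemma \ref{lem:weight} and \eqref{eq:Phi}, the events $\mathcal X_c$ contribute at most $C\lambda$.

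\emph{Contribution outside $\mathcal X_c$.} Fix one of the at most $C$ possible values $\mathcal K$ of $\mathcal K_c$. Let $N$ be its set of sites, and let $\mathcal F$ be generated by all other sites. Let $\bar\gamma$ be the maximum of $\gamma_{c'}$ over the cells $c'$ that involve $N$, and let $F^+$ be the union of these cells. The event $\{\mathcal K_c=\mathcal K\}\setminus\mathcal X_c$ is contained in the $\mathcal F$-measurable event $\mathcal D$ on which:
\begin{itemize}
\item each time neighbor of $N$ outside $N$ is within $\ln(1/\lambda)$ of its mean;
\item for each $c'\notin\mathcal K$ that involves $N$, the $\nu$-average of $\gamma_{c'}^2$ over $\theta_N$ is at most $\lambda^{-a}$.
\end{itemize}
On $\mathcal D$, the conditional law of $\theta_N$ has density at most $\Lambda=C\ln^C(1/\lambda)$ with respect to $\nu$. The cells of $\mathcal K$ have all their sites in $N$, so (A3) applies to them. Thus, on $\mathcal D$,
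\[
\E\{\bar\gamma^2|\mathcal F\}\le C\Lambda\lambda^{-a},\qquad \E\{\omega_c|\mathcal F\}\le C\Lambda\lambda^{2a}.
\]

Put $\mathcal Q=|(HBv)_{F^+}|^2+|(R^{-1}HBv)_{F^+}|^2$, and let $F$ be the set of measurements that involve $N$. The definition of $\gamma_{c'}$ gives $Y_F(v)\le C\bar\gamma\mathcal Q^{1/2}$. Use the first bound in \eqref{eq:change}, average its right side over $\theta_N$, and apply Cauchy--Schwarz. This gives the pointwise bound
\[
\lambda^2|(Bv)_c|^2\le C\,\E\{\bar\gamma^2|\mathcal F\}\,\E\{\mathcal Q|\mathcal F\}.
\]
Consequently,
\[
\lambda^2\,\E\{\one_{\mathcal D}\,\omega_c|(Bv)_c|^2\}\le C\Lambda^2\lambda^a\,\E\mathcal Q .
\]
In the sum over $c$ and $\mathcal K$, each measurement is counted at most $C$ times. So the terms $\E\mathcal Q$ total at most $C\,\E\{v^\dagger Kv\}\le C$. This proves the first claim.

For the second claim, the commuting matrices $K$ and $K_\lambda$ satisfy $K^{-1}-K_\lambda^{-1}\preceq\lambda K^{-1}K_\lambda^{-1}$. Hence
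\[
V-\E\{b^\dagger v\}\le V^{1/2}\big(\lambda^2\,\E\{v^\dagger K^{-1}v\}\big)^{1/2}.
\]
Now apply \eqref{eq:flow}, \eqref{eq:energy}, and the first claim.
\end{IEEEproof}

\subsection{Lower Bound}

Take $y=r+\sqrt\sigma g$, and let stars denote quantities built from $H^*=H(y)$. By (A2),
\[
\E\{|H_e^*-H_e|^2\,|\,\theta\}\le C\sqrt\sigma\,\ell_e(r_e).
\]
Thus \eqref{eq:diff}, \eqref{eq:Phi}, and Lemma \ref{lem:weight} with $\omega_c=\sum_{e\in c}\ell_e(r_e)$ give
\begin{equation}\label{eq:star}
\E|v^*-v|^2\le C\lambda^{-6}\sqrt\sigma .
\end{equation}
In normalized coordinates, $J_{\sqrt\sigma}(y)$ becomes $K_y=\E\{K|y\}+\sigma B^\dagger B$. Since $v^*$ is a function of $y$,
\begin{align*}
\E\{b^\dagger K_y^{-1}b\}&\ge\E\{2b^\dagger v^*-v^{*\dagger}(K_\lambda+\sigma I)v^*\}\\
&\ge\E\{b^\dagger v\}-\E|v^*-v|^2-\sigma\lambda^{-2}.
\end{align*}
With $\lambda=\sigma^{1/14}$, Lemma \ref{lem:reg} and \eqref{eq:star} make the right side at least $V-C\sigma^\delta$. Together with Theorem \ref{thm:lower}, this proves the first two inequalities of \eqref{eq:main}.

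\subsection{Local Estimates and Centered Products}

For a block vector or block-diagonal matrix $X$, write $[X]_q=\max_e\|X_e\|_q$.

\begin{lem}\label{lem:local}
There are $p'>2$, depending only on $p$, and estimates $\tilde r_e(z_{c(e)})$ with the following property. Let $\hat H=H(\tilde r)$, and define $\xi$ and $\rho$ by
\[
\tilde r=r+\sigma(Sw+\xi),\qquad h(r)-h(\tilde r)-\hat H(r-\tilde r)=\sigma\rho .
\]
Then, for all $q\ge1$,
\[
[\xi]_{p'}+[\rho]_{p'}\le C\sigma^\delta,\qquad [\hat H-H]_q+[\hat H-H^*]_q\le C\sigma^{1/(2q)} .
\]
\end{lem}

\begin{IEEEproof}
After an orthogonal projection of $\hat r_c$, we may assume that $\epsilon=(\hat r_c-r_c)/\sigma$ lies in the range of $A_c$. Let $L=\sigma^{-1/10}$, let $\Pi$ be the projection onto the ball of radius $L$, and let $\hat S_c$ be $S_c$ evaluated at $\hat r_c$. For $c=c(e)$, take $\tilde r_e$ to be the $e$-component of
\[
\hat r_c+\sigma\,\Pi\big(\hat S_c(z_c-h_c(\hat r_c))/\sigma\big).
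\]
The variable $\Xi=\gamma_c(1+|w_c|)+|\epsilon|$ has $\|\Xi\|_p\le C$. Outside an event of probability at most $CL^{-p}$, we have $\Xi\le L$ and $\ell_e(r_e)\le L^3$ for all $e\in c$.

On this good event, the Jacobians at $\hat r_c$ and $r_c$ differ by at most $\sigma L^4$. The formula $(H^\dagger H)^{-1}H^\dagger$ for the pseudoinverse then gives $|\hat S_c-S_c|\le C\sigma L^8$. Also,
\[
(z_c-h_c(\hat r_c))/\sigma=w_c-H_c\epsilon+O(\sigma L^5).
\]
The argument of $\Pi$ is therefore within $C\sigma L^9$ of $S_cw_c-\epsilon$, which lies in the ball. Hence $|\xi_e|\le C\sigma^{1/10}$ on the good event.

Everywhere, $|\xi_e|\le\Xi+L$. For fixed $p_1\in(2,p)$, H\"older's inequality gives
\[
[\xi]_{p_1}\le C\sigma^{1/10}+CL^{1-p/p_1}.
\]
Let $\tilde\epsilon=Sw+\xi$ and $o_e=\min\{1,\sigma\ell_e(r_e)|\tilde\epsilon_e|\}$. Then
\[
\E o_e^q\le\E\big(\sigma\ell_e(r_e)|\tilde\epsilon_e|\big)^{1/2}\le C\sqrt\sigma .
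\]
By (A2), $|\hat H_e-H_e|\le2o_e$, $|\rho_e|\le2|\tilde\epsilon_e|o_e$, and $\E|H^*_e-H_e|^q\le2^qC\sqrt\sigma$. The claims follow for any fixed $p'\in(2,p_1)$.
\end{IEEEproof}

Call a random block vector or block-diagonal matrix \emph{local} if its blocks have size at most $C$, each block depends on at most $C$ coordinates of $X=(\theta,w,g)$, and each coordinate affects at most $C$ blocks. Let $P_0,\dots,P_n$ be deterministic matrices of norm at most one. Let $D_1,\dots,D_n$ be local block-diagonal matrices, not necessarily square, and let $u$ be a local vector. Put
\[
W_{j,l}=P_jD_j\cdots P_{l+1}D_{l+1}P_l,\qquad W_{j,j}=P_j .
\]
The \emph{centered version} $\chi_n$ of the product $W_{n,0}u$ is defined by
\[
\chi_0=P_0(u-\E u),\qquad \chi_j=P_j\big(D_j\chi_{j-1}-\E\{D_j\chi_{j-1}\}\big).
\]
Induction on $n$ gives three properties:
\begin{itemize}
\item (C1) $\chi_n$ is linear in $u$ and in each $D_j$.
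\item (C2) $\chi_n-W_{n,0}u$ is a function of $D_1,\dots,D_n$ alone.
\item (C3) If $\E\{P_0u\,|\,D_1,\dots,D_n\}=0$, then $\chi_n=W_{n,0}u$.
\end{itemize}

\begin{lem}\label{lem:word}
If $q\ge p'$ and $1/p'+n/q\le1/2$, then every deterministic unit vector $b$ satisfies
\[
\|b^\dagger\chi_n\|_2\le(Cq)^{2n+2}\,[u]_{p'}\prod_{j=1}^n[D_j]_q .
\]
\end{lem}

\begin{IEEEproof}
\emph{Step 1: a resampling inequality.} By (A1), $X=X^\circ+\zeta$ with independent Gaussian summands, where $\zeta\sim\mathcal N(0,I/(2M))$. Let $\Delta_iZ$ be $Z$ minus its value after $\zeta_i$ is replaced by an independent copy. For $k\ge2$ and functions $Z(X)\in L^k$, we claim that
\begin{equation}\label{eq:ES}
\|Z-\E Z\|_k^2\le Ck\sum_i\|\Delta_iZ\|_k^2 .
\end{equation}
Let $\bar Z=\E\{Z|X^\circ\}$. The martingale differences of $Z-\bar Z$ are $d_i=\E\{\Delta_iZ|X^\circ,\zeta_1,\dots,\zeta_i\}$. By \cite{Rio}, martingale differences satisfy
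\[
\Big\|\sum_id_i\Big\|_k^2\le(k-1)\sum_i\|d_i\|_k^2 .
\]
The function $\bar Z$ is smooth, with $\partial_i\bar Z=2M\,\E\{\zeta_i\Delta_iZ|X^\circ\}$. So $\|\partial_i\bar Z\|_k\le C\|\Delta_iZ\|_k$. The Gaussian Poincar\'e inequality in $L^k$ \cite{Pis} states that $\|\bar Z-\E\bar Z\|_k\le C\sqrt k\,\|\nabla\bar Z\|_k$. These bounds prove \eqref{eq:ES}.

\emph{Step 2: uncentered products.} By (C1), normalize $[u]_{p'}$ and all $[D_j]_q$ to one. Let $\Lambda=C_2q^{3/2}$, with $C_2$ large. We show that any product $W$ of the above form with $j\le n$ random factors satisfies
\begin{equation}\label{eq:mixed}
\Big(\sum_f\|(Wb)_f\|_{q/j}^2\Big)^{1/2}\le\Lambda^j
\end{equation}
for all deterministic unit $b$, where $f$ runs over coordinates and $q/0=\infty$. This is clear for $j=0$.

For $j\ge1$, the induction hypothesis gives $|\E W_{j,0}b|\le C\Lambda^{j-1}$. With primes marking resampled factors,
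\[
\Delta_iW_{j,0}b=\sum_{l=1}^jW'_{j,l}(\Delta_iD_l)W_{l-1,0}b .
\]
The matrix $\Delta_iD_l$ is supported on at most $C$ deterministic entries, and each entry occurs for at most $C$ indices $i$. Apply H\"older's inequality with exponents $q/(j-l)$, $q$, and $q/(l-1)$. Then use the induction hypothesis for the columns of $W'_{j,l}$ and for $W_{l-1,0}b$. This gives
\[
\sum_{i,f}\|(\Delta_iW_{j,0}b)_f\|^2_{q/j}\le(Cj\Lambda^{j-1})^2 .
\]
Since $j\le q/2$, applying \eqref{eq:ES} to each coordinate proves \eqref{eq:mixed}.

\emph{Step 3: centered products.} Let $1/p_j=1/p'+j/q$ and $\alpha_j=\sup_{|b|=1}\|b^\dagger\chi_j\|_{p_j}$. Every coordinate of $\chi_j$ has $L^{p_j}$ norm at most $\alpha_j$. Resampling leaves the subtracted means unchanged, so
\[
\Delta_i\chi_j=W'_{j,0}\Delta_iu+\sum_{l=1}^jW'_{j,l}(\Delta_iD_l)\chi_{l-1}.
\]
Take the inner product with $b$, apply H\"older's inequality, and use \eqref{eq:mixed} for the transposed products. As $\E\chi_j=0$, \eqref{eq:ES} gives
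\[
\alpha_j\le C\sqrt q\,\Big(\Lambda^j+\sum_{l=1}^j\Lambda^{j-l}\alpha_{l-1}\Big).
\]
By induction, $\alpha_j\le\Lambda^{j+1}$ if $C_2$ is large enough.
\end{IEEEproof}

\subsection{Upper Bound}

Take $\lambda=\ln^{-1/6}(1/\sigma)$ and $m=\lceil\lambda^{-2}\rceil$. From the data, form
\begin{align*}
\bar r&=(\tilde r-\E r)/\sigma=Bt+Sw+\xi,\\
\bar z&=(z-h(\tilde r))/\sigma+\hat H\bar r=\hat HBt+w+\rho .
\end{align*}
With $\hat U=(1-\lambda)(B^\dagger B-B^\dagger\hat H^\dagger R^{-1}\hat HB)$, iterate
\[
t_0=B^\dagger\bar r,\qquad t_{j+1}=\hat Ut_j+(1-\lambda)B^\dagger\hat H^\dagger R^{-1}\bar z+\lambda B^\dagger\bar r .
\]
Using $P+B^\dagger B=I$, we obtain
\begin{align}
t_m-t={}&-\sum_{j=0}^{m}\hat U^jPt+\hat U^mB^\dagger(Sw+\xi)\nonumber\\
&+\sum_{j=0}^{m-1}\hat U^jB^\dagger\big[(1-\lambda)\hat H^\dagger R^{-1}(w+\rho)+\lambda(Sw+\xi)\big].\label{eq:err}
\end{align}

Define $G=-Pt+\sqrt\sigma B^\dagger g$. This is a deterministic matrix of norm at most $C$ applied to the local vector $(\theta-\mu,g)$. As in the proof of Theorem \ref{thm:lower}, $G$ is centered, has covariance $P+\sigma B^\dagger B$, and is independent of $y$.

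Substitute $-Pt=G-\sqrt\sigma B^\dagger g$ in \eqref{eq:err} and expand the powers of $\hat U$. The result is a sum of at most $C2^m$ products. Each has at most $2m+1$ random factors, all equal to $\hat H$ or $\hat H^\dagger$, and acts on one of the inputs
\[
G,\quad w,\quad Sw,\quad \sqrt\sigma g,\quad \xi,\quad \rho .
\]
The factors are functions of $z$. By (C2), adding a function of $z$ to $t_m$ therefore gives an estimator $\hat t$ whose error is the sum of the centered versions of these products.

We simplify this sum using Lemmas \ref{lem:local} and \ref{lem:word} with $q=Cm$. First discard the products with inputs $\sqrt\sigma g$, $\xi$, and $\rho$. In the others, use (C1) to replace the factors one at a time, by $H^*$ when the input is $G$ and by $H$ when it is $w$ or $Sw$. Every discarded term has a small input or a small factor. The total change in $b^\dagger(\hat t-t)$ has $L^2$ norm at most
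\[
(Cm)^{Cm}\sigma^{\delta/m}\le\exp(C\lambda^{-3}-\delta\lambda^{-4}/2)\le C\lambda .
\]

By (C3), centering has no effect on the remaining products. Their contribution to $b^\dagger(\hat t-t)$ is
\[
Z=v_{m+1}^{*\dagger}G+a^\dagger w,\qquad a=(1-\lambda)R^{-1}HBv_m+S^\dagger B(\lambda v_m+U^mb).
\]
Here $v^*_{m+1}$ depends only on $y$, and $w$ is independent of $(\theta,g)$. Therefore
\[
\E Z^2=\E\{v_{m+1}^{*\dagger}(P+\sigma B^\dagger B)v^*_{m+1}\}+\E\{a^\dagger Ra\}.
\]

Since $(1-\lambda)^m\le\exp(-1/\lambda)$, the bound \eqref{eq:star} shows that $v_m$ and $v^*_{m+1}$ are both within $C\lambda$ of $v$ in $L^2$. Next use \eqref{eq:S}, Lemma \ref{lem:reg}, \eqref{eq:Phi}, and Lemma \ref{lem:weight} with $\omega_c=\gamma_c^2$:
\[
\|S^\dagger B(\lambda v_m+U^mb)\|_2\le\lambda\|S^\dagger Bv\|_2+C\lambda^{-2}(1-\lambda)^{m/2}\le C\lambda^\delta .
\]
Hence $\|Z\|_2\le(\E\{v^\dagger Kv\})^{1/2}+C\lambda^\delta$. By \eqref{eq:energy} and $V\le C$,
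\[
\E\{(b^\dagger(\hat t-t))^2\}\le V+C\lambda^\delta .
\]
This is the last inequality of \eqref{eq:main}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:range}}\label{app:range}

We first record a small-ball estimate. If a $(d+2)\times d$ matrix $X$ has independent entries with bounded densities, then
\begin{equation}\label{eq:small}
\PP\{\varsigma(X)\le u\}\le Cu^3 .
\end{equation}
Indeed, $\varsigma(X)\le u$ puts some column within $\sqrt d\,u$ of the span of the others. Condition on the others and choose three orthonormal vectors orthogonal to their span. By the Cauchy--Binet formula, these vectors have a $3\times3$ minor of modulus at least $1/C$. Integrating over the corresponding three coordinates of the column gives \eqref{eq:small}.

\subsection{The Case $\tau\ge d+3$}

We verify (A2) and (A3) with $p=5/2$ and $\beta=40$, after enlarging $M$. For a displacement take $\ell_e=0$. For a range take $r_e=x_{kj}^{(n)}$, $H_e(0)=0$, and $\ell_e(u)=2/|u|$. The latter has bounded $\nu$-expectation because $d\ge2$.

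Each displacement measurement is a cell by itself. The other cells consist of $d+3$ consecutive ranges of a pair, together with the displacements of its agents between those instants. In such a cell, let $r_0,\dots,r_{d+2}$ be the relative positions and let $D=\max_n|r_n|$. Let $O$ have rows $o_n^\dagger=(r_n-r_0)^\dagger$ for $1\le n\le d+2$. Let $\hat O$, with rows $\hat o_n^\dagger$, be its estimate from summed displacement measurements.

Under $\nu$, condition on the noise, on the other node, and on the first position of the measuring agent. Then \eqref{eq:small} applies to $O$ and to $\hat O$. So $1/\varsigma(O)$ and $1/\varsigma(\hat O)$ are bounded in $L^{11/4}(\nu)$. Also, $D$ is bounded in $L^{30}(\nu)$.

Suppose that $u$ is in the range of $A_c$ and $|H_cu|\le1$. Its relative-position components satisfy $|u_n-u_0|\le C$ and $|r_n^\dagger u_n|\le D$. Thus $|r_n^\dagger u_0|\le CD$ for all $n$, and $|Ou_0|\le CD$. It follows that
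\[
\gamma_c\le C\big(1+D/\varsigma(O)\big).
\]

For the estimator, let $\hat r_0$ be the least-squares solution of
\[
2\hat o_n^\dagger\hat r_0=z_n^2-z_0^2-|\hat o_n|^2,\qquad 1\le n\le d+2,
\]
where the $z_n$ are the measured ranges. Put $\hat r_n=\hat r_0+\hat o_n$, and estimate the displacements by their measurements. Since $2o_n^\dagger r_0=|r_n|^2-|r_0|^2-|o_n|^2$, for $\sigma\le1$ we get
\[
|\hat r_c-r_c|\le C\sigma|w_c|\big(1+(D+|w_c|)/\varsigma(\hat O)\big).
\]
H\"older's inequality gives (A3), so Theorem \ref{thm:main} applies.

\subsection{The Case $\tau\le d+2$}

Take one agent, one anchor at the origin, $T=d+2$, $\mu=0$, and $Q=I$, $R=I$, with a range at every instant. Let $X$ be the $T\times d$ matrix of positions, and put $F(r)=A^\dagger H(r)^\dagger H(r)A$. The argument used for $\gamma_c$ gives
\[
|F^{-1}|^{1/2}\le C\big(1+|X|/\varsigma(X)\big).
\]
By \eqref{eq:small}, $c_0=\E\tr F^{-1}$ is finite. Moreover, $\E\tr J(\theta)^{-1}\le c_0\sigma^2$.

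Let $\hat x=\E\{x|z\}$, and let $\mathcal E$ be the event that the matrix of measured displacements has least singular value at most $\sqrt\sigma$. Then $\PP(\mathcal E)\to0$. Apply \eqref{eq:var} to $\mathcal E^{\rm c}$, with $s=\sqrt\sigma$ and $v=\sigma^2(\lambda I+F(y))^{-1}a$ for fixed $\lambda>0$. Bounded convergence gives
\[
\liminf_{\sigma\to0}\sigma^{-2}\,\E\{\one_{\mathcal E^{\rm c}}(a^\dagger(\hat x-x))^2\}\ge\E\{a^\dagger(\lambda I+F)^{-1}a\}.
\]
Let $\lambda\to0$ and sum over an orthonormal basis. The MSE incurred outside $\mathcal E$ is then at least $(c_0-o(1))\sigma^2$.

It remains to bound the MSE incurred on $\mathcal E$. Let $\bar x$ be the average position and $\tilde X$ the matrix of centered positions. They are independent, and $\tilde X$ has the singular values of a standard Gaussian $(d+1)\times d$ matrix. In such a matrix, the squared distance of one column from the span of the others is chi-squared with two degrees of freedom. Hence
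\[
\PP\{\varsigma(\tilde X)\le\sigma\}\ge\sigma^2/4 .
\]

Let $u$ be a unit vector with $|\tilde Xu|=\varsigma(\tilde X)$. Let $\varphi$ keep $\tilde X$ and replace $\bar x$ by $\bar x-2(u^\dagger\bar x)u$. This involution preserves Lebesgue measure, the prior density, and all displacements. Up to a reflection that fixes the anchor, it only reverses the $u$-components of the centered positions. So it moves the vector of ranges by at most $2\varsigma(\tilde X)$.

Suppose that $\varsigma(\tilde X)\le\sigma$. The means of the data under $x$ and $\varphi(x)$ are then at most two standard deviations apart, so the minimum of the two data densities has integral above $0.3$. Under both laws, the probability of $\mathcal E$ tends to one uniformly in such $x$. For small $\sigma$, the integral over $\mathcal E$ is therefore at least $1/4$.

Finally, $\E\{|x-\varphi(x)|^2\,|\,\tilde X\}=4$. By \eqref{eq:two}, the MSE incurred on $\mathcal E$ is at least $\sigma^2/16$. Adding the two contributions gives
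\[
\liminf_{\sigma\to0}\frac{\tr\MM}{\E\tr J(\theta)^{-1}}\ge1+\frac1{16c_0}>1 .
\]
\hfill$\blacksquare$

\end{document}
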